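\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{conjecture}{Conjecture}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\pf}[1][]{\noindent\textbf{Proof#1.} }
\newcommand{\done}{\hfill$\blacksquare$\par\medskip}

\title{Sharp Stability and Optimal Configurations\\ of the Star Transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The star transform is a weighted sum of the integrals of a function over finitely many rays with fixed directions and a moving vertex. We invert every non-symmetric star transform in $\R^n$ from data on an arbitrary neighborhood of the support, with no singular directions, and show that the inversion is optimally stable. In the plane we find the exact loss of derivatives and, for stars without singular directions of Type 2, the best stability constant. For an odd number of rays with arbitrary weights we determine all the most stable stars, which proves a conjecture of Ambartsoumian and Latifi Jebelli. We also prove Conflitti's conjecture on the real zeros of elementary symmetric polynomials in every even degree.
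\end{abstract}

\section{Introduction}

In single-scattering tomography, suitable combinations of measurements give the integrals of an attenuation coefficient over several rays that start at the scattering point. The resulting operator $\Sc$ is called the star transform. Zhao, Schotland and Markel \cite{ZSM} introduced it and found an algebraic condition governing the stability of their reconstruction algorithm.

Ambartsoumian and Latifi Jebelli \cite{AL} expressed the Radon transform of a function $f$ on $\R^2$ through that of $\Sc f$, and deduced that $\Sc$ is injective exactly when it is not symmetric. Their formula uses data away from the support of $f$, and it excludes certain singular directions. Those of Type 2 amount to a division by zero. They conjectured that these can be avoided for any odd number $m$ of prescribed weights, and proved this for $m=3$ and for equal weights. Their analysis also gave the case $r=m-1$ of a conjecture of Conflitti \cite{Con} about linear spaces of zeros of the elementary symmetric polynomial $e_r(y_1,\dots,y_m)$.

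Ambartsoumian, Auel and Latifi Jebelli \cite{AAL} later attached a differential operator to a star transform in $\R^n$, and showed that the transform is injective if and only if this operator is non-zero. Chirvasitu \cite{Chi} classified the linear spaces of zeros of $e_{m-1}$. For two rays with attenuation, Li and Li \cite{LL} studied the Sobolev mapping properties of the forward operator and reconstruction from samples. We know of no sharp estimates for the inverse of a general star transform, and of no earlier proof of either conjecture.

Our main result, Theorem \ref{th:main}, strengthens the inversion theorem of \cite{AL} and, for weighted sums of ray transforms, the injectivity theorem of \cite{AAL}. It gives a left inverse of $\Sc$ that uses only data near the support, and it identifies the norm of $f$ that those data control. The proof combines the differential operator of \cite{AAL} with H\"ormander's theory of equations with constant coefficients \cite{Hor}. It turns out that a singular direction costs a finite number of derivatives, which we compute. For planar stars without singular directions of Type 2 we find the best constant $\kappa$ in
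\[
\kappa\,\|f\|_{L^2}\le\|\nabla\Sc f\|_{L^2(D_2)},
\]
where $D_2$ is a sufficiently large disc. For any odd number of weights $c_i$, the maximum of $\kappa$ over the ray directions is $\sum|c_i|$, and we describe all the maximizers. The conjecture of \cite{AL} is the statement that this maximum is positive.

Section \ref{sec:def} fixes the notation, and Section \ref{sec:inv} contains the inversion. Section \ref{sec:inj} treats vertices confined to the body itself. Section \ref{sec:sing} deals with the loss of derivatives, the best constant and the optimal stars. Conflitti's conjecture is proved, in a stronger form, in Section \ref{sec:zeros}. An example from imaging is worked out in Section \ref{sec:img}, and Section \ref{sec:rem} collects some remarks.

\section{Definitions}\label{sec:def}

Let $n\ge2$, let $\gamma_1,\dots,\gamma_m\in\R^n$ be distinct unit vectors, and let $c_1,\dots,c_m$ be non-zero real weights.

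\begin{definition}
The \textbf{star transform} is
\[
\Sc=\sum_{i=1}^mc_i\X_{\gamma_i},\qquad \X_\gamma f(x)=\int_0^\infty f(x+t\gamma)\,dt .
\]
Two rays form a \textbf{symmetric pair} if $\gamma_j=-\gamma_i$ and $c_j=c_i$. The transform is \textbf{symmetric} if every ray belongs to such a pair.
\end{definition}

As a convolution, $\Sc$ acts on the space $\mathcal E'(K)$ of distributions supported in a compact set $K$. Put
\[
Q(\xi)=\prod_{i}\ip{\xi}{\gamma_i},\quad
P(\xi)=\sum_ic_i\prod_{j\ne i}\ip{\xi}{\gamma_j},\quad
w(\xi)=\frac{P(\xi)}{Q(\xi)}=\sum_i\frac{c_i}{\ip{\xi}{\gamma_i}} .
\]
For $n=2$, the \textbf{singular directions} of Types 1 and 2 in \cite{AL} are the zeros on $\mathbb S^1$ of $Q$ and of $P$, respectively.

Combining the terms of opposite rays gives
\[
w(\xi)=\sum_{j=1}^N\frac{b_j}{\ip{\xi}{\beta_j}}=\frac{P_0(\xi)}{Q_0(\xi)},\qquad Q_0(\xi)=\prod_{j=1}^N\ip{\xi}{\beta_j},
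\]
where $b_j\neq0$ and the $\beta_j\in\{\gamma_1,\dots,\gamma_m\}$ are pairwise non-parallel. We call the $\beta_j$ the \textbf{effective directions}. If $\Sc$ is not symmetric, then $N\ge1$, so $w$ has a pole and $P\not\equiv0$.

We write $A\lesssim B$ for an inequality up to a constant independent of the function or frequency involved, and $A\asymp B$ if it holds both ways. A positive function $\rho$ on $\R^n$ is \textbf{temperate} if $\rho(\xi+\eta)\le(1+C|\eta|)^M\rho(\xi)$ for some $C,M$. It defines a space $B_\rho$ of tempered distributions with the norm
\[
\|f\|_\rho^2=(2\pi)^{-n}\int\rho(\xi)^2|\hat f(\xi)|^2\,d\xi .
\]
With $\Lambda(\xi)=(1+|\xi|^2)^{1/2}$ we have $B_{\Lambda^s}=H^s(\R^n)$. The space $H^s(\Omega)$ consists of the restrictions to $\Omega$, with the quotient norm. For a polynomial $A$ let $\widetilde A=(\sum_\alpha|\partial^\alpha A|^2)^{1/2}$, the sum being over all multi-indices.

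\begin{definition}
The \textbf{strength} of a non-symmetric star is the function
\[
W(\xi)=\widetilde P(\xi)/\widetilde Q(\xi).
\]
\end{definition}

Unlike $w$, the strength has neither zeros nor poles. We use two facts from \cite[Section 10.1 and Theorem 10.2.1]{Hor}.
\begin{itemize}
\item[(H1)] The functions $\Lambda^s$ and $\widetilde A$ (for $A\not\equiv0$) are temperate, as are products and quotients of temperate functions. Multiplication by a function in $C_c^\infty$ is bounded on every $B_\rho$.
\item[(H2)] For a homogeneous polynomial $A\not\equiv0$ there is a distribution $E$ such that $A(\partial)E=\delta$ and $\widetilde A\,\widehat{\varphi E}$ is bounded for every $\varphi\in C_c^\infty$. Such an $E$ is called a regular fundamental solution.
\end{itemize}

\section{An Optimally Stable Inversion of the Star Transform}\label{sec:inv}

Let $D_\gamma=\ip{\gamma}{\nabla}$. For compactly supported $f$ we have $D_\gamma\X_\gamma f=\X_\gamma D_\gamma f=-f$. This gives the identity, observed in \cite{AAL},
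\begin{equation}\label{eq:dual}
Q(\partial)\Sc f=\Sc Q(\partial)f=-P(\partial)f .
\end{equation}
Thus $\Sc$ behaves like the Fourier multiplier $\ii w$. Intuitively, the Fourier transform of a function supported in a fixed compact set cannot concentrate on a scale much smaller than one. The data therefore reflect the size of $w$ on a whole unit ball around $\xi$, and $W(\xi)$ measures that size. Throughout this section $\Sc$ is not symmetric.

\subsection{Estimates for the Strength}

\begin{lemma}\label{lem:norms}
Fix non-zero homogeneous polynomials $A,B$, a vector $\eta\in\R^n$, a non-zero $\varphi\in C_c^\infty$ and a temperate $\rho$. Uniformly in $\xi\in\R^n$,
\[
\widetilde{AB}\asymp\widetilde A\widetilde B,\qquad
|A(\xi+\ii\eta)|\lesssim\widetilde A(\xi),\qquad
\|A(\partial)(\varphi e^{\ii\ip{\cdot}{\xi}})\|_\rho\asymp\rho(\xi)\widetilde A(\xi).
\]
\end{lemma}

\pf The number $\widetilde A(\xi)$ is a fixed norm of the polynomial $A(\xi+\cdot)$, which ranges in a finite-dimensional space. By compactness, the product of two polynomials of norm one and bounded degree has norm bounded above and away from zero. This gives the first relation. The second holds because evaluation at $\ii\eta$ is a linear functional. The square of the last norm is
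\[
(2\pi)^{-n}\int\rho(\xi+\zeta)^2\,|A(\xi+\zeta)|^2\,|\hat\varphi(\zeta)|^2\,d\zeta .
\]
Here $\rho(\xi+\zeta)$ lies between the two quantities $(1+C|\zeta|)^{\pm M}\rho(\xi)$. Substituting either one gives $\rho(\xi)^2$ times the square of a norm of $A(\xi+\cdot)$, and all such norms are equivalent. \done

In particular $\widetilde Q\asymp\prod_i(1+|\ip{\xi}{\gamma_i}|)$ and $W\asymp\widetilde P_0/\widetilde Q_0$. If $Q(\eta)\ne0$, then $|Q(\xi+\ii\eta)|\asymp\widetilde Q(\xi)$, and so
\begin{equation}\label{eq:shift}
|w(\xi+\ii\eta)|\lesssim W(\xi).
\end{equation}

\begin{lemma}\label{lem:pole}
There is an $M$ such that $W(\xi)\gtrsim(1+|\ip{\xi}{\beta_j}|)^{-M}$ for every effective direction $\beta_j$.
\end{lemma}

\pf Since $W$ is temperate, it suffices to show that $W\gtrsim1$ on the hyperplane orthogonal to $\beta_j$. Choose $\eta$ in that hyperplane with $\ip{\eta}{\beta_l}\ne0$ for $l\ne j$. For $\xi\perp\beta_j$, Lemma \ref{lem:norms} gives
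\[
\widetilde P_0(\xi)\gtrsim|P_0(\xi+\ii\eta)|=|b_j|\prod_{l\ne j}|\ip{\xi}{\beta_l}+\ii\ip{\eta}{\beta_l}|\asymp\widetilde Q_0(\xi).
\]
\done

\subsection{Main Result and a Planar Formula}

Let $K\subset\R^n$ be compact with non-empty interior, and let $\Omega$ be any bounded open set containing $K$. Fix $\chi\in C_c^\infty(\Omega)$ equal to $1$ near $K$, and a regular fundamental solution $E$ of $P(\partial)$. For a distribution $g$ on $\Omega$ define
\[
\mathcal Tg=-\chi\cdot\big(E*(\chi\,Q(\partial)g)\big).
\]

\begin{theorem}\label{th:main}
Let $\Sc$ be a non-symmetric star transform in $\R^n$, and let $s\in\R$.

\smallskip\noindent (a) The operator $\mathcal T:H^s(\Omega)\to B_{\Lambda^sW}$ is bounded, and $\mathcal T\Sc f=f$ for all $f\in\mathcal E'(K)$. Hence
\begin{equation}\label{eq:stab}
\|f\|_{\Lambda^sW}\lesssim\|\Sc f\|_{H^s(\Omega)}.
\end{equation}

\noindent (b) This estimate is optimal. If $\rho$ is temperate and $\|f\|_\rho\lesssim\|\Sc f\|_{H^s(\Omega)}$ for all smooth $f$ supported in $K$, then $\rho\lesssim\Lambda^sW$.

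\smallskip\noindent (c) If $\Sc$ has no symmetric pair, then the two sides of \eqref{eq:stab} are comparable for all $f\in\mathcal E'(K)$. In particular, one is finite exactly when the other is.
\end{theorem}

\pf[ of (a)] By \eqref{eq:dual}, $\chi Q(\partial)\Sc f=-P(\partial)f$. Since $E*P(\partial)f=f$, we get $\mathcal T\Sc f=f$.

Let $g\in H^s(\R^n)$, and note that $\mathcal Tg$ depends only on $g|_\Omega$. From $|Q|\le\widetilde Q$ and (H1),
\[
\|\chi Q(\partial)g\|_{\Lambda^s/\widetilde Q}\lesssim\|g\|_{H^s}.
\]
In the definition of $\mathcal T$ we may replace $E$ by $\varphi E$, where $\varphi\in C_c^\infty$ equals $1$ near $\operatorname{supp}\chi-\operatorname{supp}\chi$. By (H2), convolution with $\varphi E$ maps $B_{\Lambda^s/\widetilde Q}$ boundedly into $B_{\Lambda^sW}$. The outer factor $\chi$ is handled by (H1). \done

\pf[ of (b)] Take a non-zero smooth $\varphi$ supported in $K$. Put $u=\varphi e^{\ii\ip{\cdot}{\xi}}$ and $f=Q(\partial)u$, so that $\Sc f=-P(\partial)u$. By Lemma \ref{lem:norms}, the assumed estimate implies $\rho(\xi)\widetilde Q(\xi)\lesssim\Lambda(\xi)^s\widetilde P(\xi)$. \done

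\pf[ of (c)] Let $f\in B_{\Lambda^sW}$ be supported in $K$. Choose $\eta$ with $Q(\eta)\ne0$, and let $\varepsilon_i$ be the sign of $\ip{\eta}{\gamma_i}$. With $\mathcal L_\gamma=\X_\gamma+\X_{-\gamma}$ we have
\[
\Sc=\Sc_++\sum_{\varepsilon_i=-1}c_i\mathcal L_{\gamma_i},\qquad \Sc_+=\sum_i\varepsilon_ic_i\X_{\varepsilon_i\gamma_i}.
\]
Let $h(x)=e^{\ip{\eta}{x}}$. If $\ip{\eta}{\gamma}>0$, then
\[
h(x)\X_\gamma f(x)=\int_0^\infty e^{-t\ip{\eta}{\gamma}}(hf)(x+t\gamma)\,dt .
\]
This is a convolution of $hf$ with a finite measure, with multiplier $\ii/(\ip{\xi}{\gamma}+\ii\ip{\eta}{\gamma})$. Therefore $\widehat{h\Sc_+f}(\xi)=\ii w(\xi+\ii\eta)\widehat{hf}(\xi)$. Since $\Omega$ is bounded and $hf=(\chi h)f$, \eqref{eq:shift} and (H1) give
\[
\|\Sc_+f\|_{H^s(\Omega)}\lesssim\|h\Sc_+f\|_{H^s}\lesssim\|hf\|_{\Lambda^sW}\lesssim\|f\|_{\Lambda^sW}.
\]
On $\Omega$ we can write $\mathcal L_{\gamma_i}f=\int\vartheta(t)f(\cdot+t\gamma_i)\,dt$, where $\vartheta\in C_c^\infty(\R)$ equals $1$ on a long enough interval. The multiplier of this operator is $\hat\vartheta(-\ip{\xi}{\gamma_i})$. As there is no symmetric pair, $\gamma_i$ is parallel to an effective direction. By Lemma \ref{lem:pole} the multiplier is $O(W)$, so $\|\mathcal L_{\gamma_i}f\|_{H^s(\Omega)}\lesssim\|f\|_{\Lambda^sW}$. \done

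In the plane the inversion can be written in the Radon form of \cite[Theorem 1]{AL}, now with no excluded directions. Factor $P(\xi)=P_e(\xi)\prod_{j=1}^p\ip{\xi}{\sigma_j}$, where the $\sigma_j$ are unit vectors and the form $P_e$, of degree $d$, has no zeros on $\mathbb S^1$. Let $\mathcal R$ be the Radon transform, and let $I$ take a distribution in $t$ that vanishes near $-\infty$ to its primitive with the same property.

\begin{corollary}
Let $n=2$ and $f\in\mathcal E'(K)$. For \textbf{every} $\psi\in\mathbb S^1$,
\[
\mathcal Rf(\psi,\cdot)=\frac{(-1)^{p+1}}{P_e(\psi)}\;I^d\,\mathcal R\big[\X_{\sigma_1}\cdots\X_{\sigma_p}\big(\chi\,Q(\partial)\Sc f\big)\big](\psi,\cdot).
\]
\end{corollary}

\pf Start from $\chi Q(\partial)\Sc f=-P(\partial)f$. Each $\X_{\sigma_j}$ removes a factor $D_{\sigma_j}$ and changes the sign, and the result is still supported in $K$. The bracket is thus $(-1)^{p+1}P_e(\partial)f$. Finally, $\mathcal R[P_e(\partial)f]=P_e(\psi)\,\partial_t^d\mathcal Rf$. \done

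\section{Injectivity with Vertices Inside the Body}\label{sec:inj}

Theorem \ref{th:main} needs vertices in an arbitrarily thin margin around the support. For positive weights and a convex body, uniqueness holds without the margin.

\begin{theorem}
Let $\Omega\subset\R^n$ be bounded, open and convex, and let $\Sc$ be non-symmetric with all $c_i>0$. If $f\in L^2(\R^n)$ vanishes outside $\Omega$ and $\Sc f=0$ in $\Omega$, then $f=0$.
\end{theorem}

\pf We may take $f$ real. Integrating along the lines parallel to each $\gamma_i$,
\[
0=\int_\Omega f\,\Sc f\,dx=\frac12\sum_ic_i\int_{\{y\,\perp\,\gamma_i\}}(\mathcal L_{\gamma_i}f(y))^2\,dy .
\]
Hence every $\mathcal L_{\gamma_i}f$ vanishes. A ray with vertex outside $\Omega$ either misses $\Omega$ or contains the entire chord on its line. Thus $\Sc f=0$ almost everywhere outside $\Omega$ as well. Now apply Theorem \ref{th:main} on a ball containing $\overline\Omega$. \done

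\begin{remark}
Positivity cannot be dropped. Let $f$ be the indicator function of the plane triangle with vertices $0,\gamma_1,\gamma_2$. At a point $s\gamma_1+t\gamma_2$ of the triangle, $\X_{\gamma_1}f$ and $\X_{\gamma_2}f$ both equal $1-s-t$, so their difference vanishes.
\end{remark}

\section{Singular Directions and Stability}\label{sec:sing}

We first compute the cost of singular directions in the Sobolev scale. We then find the best constant for planar stars, and maximize it over the ray directions.

\subsection{The Loss of Derivatives}

By parts (a) and (b) of Theorem \ref{th:main}, the estimate $\|f\|_{H^s}\lesssim\|\Sc f\|_{H^{s+\ell}(\Omega)}$ holds on $\mathcal E'(K)$ if and only if $W\gtrsim\Lambda^{-\ell}$. In that case we call $\ell$ an \textbf{admissible loss}. This property does not depend on $s$, $K$ or $\Omega$.

\begin{theorem}\label{th:loss}
Let $\Sc$ be non-symmetric.

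\smallskip\noindent (a) Let $n=2$, and let $\mu$ be the highest multiplicity of a real linear factor of $P_0$, with $\mu=0$ if there is none. Then $\ell$ is admissible if and only if $\ell\ge1+\mu$.

\smallskip\noindent (b) If the effective directions span a space of dimension at least $3$, then every admissible loss is at least $2$.

\smallskip\noindent (c) For any pairwise non-parallel $\gamma_1,\dots,\gamma_m\in\R^n$, the loss $2$ is admissible for almost every choice of weights.
\end{theorem}

\pf[ of (a)] For a non-zero real linear form $L$ put $r_L=(1+|L|)/\Lambda$, so that $\Lambda^{-1}\le r_L\lesssim1$. A form $A$ of degree $d$ without zeros on $\mathbb S^1$ has $\widetilde A\asymp\Lambda^d$. Since $\deg P_0=\deg Q_0-1$, Lemma \ref{lem:norms} gives
\[
W\asymp\Lambda^{-1}\prod_{L\mid P_0}r_L^{\mu_L}\;\prod_{L\mid Q_0}r_L^{-1}.
\]
The products run over the real linear factors up to proportionality, and $\mu_L$ is the multiplicity. No factor occurs in both products, because $b_j\ne0$. Non-proportional forms satisfy $|L|+|L'|\gtrsim|\xi|$, so at each $\xi$ all the $r_L$ but at most one are bounded below. Hence $W\gtrsim\Lambda^{-1-\mu}$. The two sides are comparable along the line $L=0$ when $\mu_L=\mu$. If $\mu=0$, they are comparable along a generic line through the origin. \done

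\pf[ of (b)] It suffices to find a real $\xi_0$ with $P_0(\xi_0)=0\ne Q_0(\xi_0)$. Indeed, then $\widetilde P_0(\lambda\xi_0)=O(\lambda^{N-2})$ and $\widetilde Q_0(\lambda\xi_0)\gtrsim\lambda^N$ as $\lambda\to\infty$.

By the Sylvester--Gallai theorem, a finite non-collinear set in real projective space has a line through exactly two of its points. So we may assume that the span of $\beta_1,\beta_2$ contains no other $\beta_j$. Choose $\eta\perp\beta_1,\beta_2$ with $\ip{\eta}{\beta_j}\ne0$ for $j>2$. For $t\in[\frac12,2]$, define $\zeta(t)$ in that span by $\ip{\zeta(t)}{\beta_1}=b_1$ and $\ip{\zeta(t)}{\beta_2}=-tb_2$. For large $\lambda$ the segment $\lambda\eta+\zeta(t)$ avoids the zeros of $Q_0$, and $w(\lambda\eta+\zeta(t))\to1-1/t$ uniformly. Hence $w$ changes sign on the segment and has a zero there. \done

\pf[ of (c)] For non-empty $F\subset\{1,\dots,m\}$ let $w_F(\zeta)=\sum_{i\in F}c_i/\ip{\zeta}{\gamma_i}$, defined where its denominators are non-zero. Fix $j\in F$ and write $\ip{\zeta}{\gamma_j}w_F(\zeta)=c_j-G(\zeta)$, where $G$ does not depend on $c_j$. If $w_F$ and $\nabla w_F$ have a common zero, then $c_j$ is a critical value of $G$. By the theorems of Sard and Fubini, for almost all weights this happens for no $F$. Fix such weights.

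Suppose that $\Lambda^2W\to0$ along a sequence $\xi_\nu$, and let $\lambda_\nu=\min_i|\ip{\xi_\nu}{\gamma_i}|\le\Lambda(\xi_\nu)$. By Lemma \ref{lem:pole}, $\lambda_\nu\to\infty$. Hence eventually $|Q|\asymp\widetilde Q$ at $\xi_\nu$, and the quotient rule gives $|w|+|\nabla w|\lesssim W$ there. Pass to a subsequence on which all the limits $y_i=\lim\lambda_\nu/\ip{\xi_\nu}{\gamma_i}$ exist. Then
\[
\sum_ic_iy_i=\lim\lambda_\nu w(\xi_\nu)=0,\qquad
\sum_ic_iy_i^2\gamma_i=-\lim\lambda_\nu^2\nabla w(\xi_\nu)=0 .
\]
The set $F=\{i:y_i\ne0\}$ is non-empty, since $\max|y_i|=1$. The linear map $\zeta\mapsto(\ip{\zeta}{\gamma_i})_{i\in F}$ has closed range, so some $\zeta$ satisfies $\ip{\zeta}{\gamma_i}=1/y_i$ for all $i\in F$. This is a common zero of $w_F$ and $\nabla w_F$, a contradiction. \done

For example, a planar V-line transform with non-parallel rays loses exactly two derivatives.

\subsection{The Best Stability Constant}

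In the rest of this section $n=2$ and the directions are pairwise non-parallel. This is no restriction for our purpose, since two opposite rays always produce a singular direction of Type 2. Write $\gamma_i=(\cos\alpha_i,\sin\alpha_i)$, $\gamma_i^\perp=(-\sin\alpha_i,\cos\alpha_i)$ and $\psi(\theta)=(\cos\theta,\sin\theta)$. Set
\[
\kappa(\Sc)=\inf\{|w(\psi)|:\ \psi\in\mathbb S^1,\ Q(\psi)\ne0\}.
\]
Since $P(\gamma_i^\perp)\ne0$, we have $\kappa(\Sc)>0$ exactly when $\Sc$ has no singular direction of Type 2.

Let $D_1$ be an open disc. The half-strips $\Sigma_i=\{x-t\gamma_i:x\in\overline{D_1},\,t\ge0\}$ have compact pairwise intersections. Let $D_2$ be an open disc containing $\overline{D_1}$ and all these intersections.

\begin{theorem}\label{th:const}
For all $f\in C_c^\infty(D_1)$,
\[
\kappa(\Sc)\,\|f\|_{L^2}\le\|\nabla\Sc f\|_{L^2(D_2)},
\]
and $\kappa(\Sc)$ cannot be replaced by a larger number.
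\end{theorem}

Plancherel's theorem does not apply, because $\nabla\Sc f$ is usually not in $L^2(\R^2)$. Instead we write $|\nabla\Sc f|^2-\kappa^2f^2$ as a sum of squares and Jacobians. The idea is in the spirit of Mukhometov's energy method \cite{Muk} and of Terpstra's theorem on biquadratic forms \cite{Ter}.

\medskip
\pf For $y=(y_0,\dots,y_m)$ put $g_i(y)=y_0\gamma_i+y_i\gamma_i^\perp$, and consider the quadratic forms $G(y)=|\sum_ic_ig_i(y)|^2$ and
\[
J_{ij}(y)=\det(g_i(y),g_j(y))=(y_0^2+y_iy_j)\sin(\alpha_j-\alpha_i)+y_0(y_j-y_i)\cos(\alpha_j-\alpha_i).
\]
Let $t_i(\theta)=\tan(\theta-\alpha_i)$. On the curve $y(\theta)=(1,t_1(\theta),\dots,t_m(\theta))$ we have $g_i=\psi/\ip{\psi}{\gamma_i}$. Hence $J_{ij}=0$ and $G=w(\psi)^2$ on this curve. The $2m+1$ functions $1,t_i,t_i^2$ are linearly independent, because different $t_i$ have different poles.

The binary form $|\xi|^2P^2-\kappa^2Q^2$ is non-negative, so it equals $A^2+B^2$ with real forms $A,B$ of degree $m$. The $m+1$ forms $Q$ and $Q\ip{\xi}{\gamma_i^\perp}/\ip{\xi}{\gamma_i}$ are independent, and so they span all forms of degree $m$. Thus $A/Q=a(y(\theta))$ and $B/Q=b(y(\theta))$ at $\psi(\theta)$, for some real linear forms $a,b$. The quadratic form $G-\kappa^2y_0^2-a^2-b^2$ therefore vanishes on the curve.

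Since $\sin(\alpha_j-\alpha_i)\ne0$, we can remove its monomials $y_iy_j$, $1\le i<j$, by subtracting multiples of the $J_{ij}$. The remainder is a combination of $y_0^2$, $y_0y_i$ and $y_i^2$ that vanishes on the curve, so it is zero. Hence, with real constants $\lambda_{ij}$,
\begin{equation}\label{eq:sos}
G=\kappa^2y_0^2+a^2+b^2+\sum_{i<j}\lambda_{ij}J_{ij}.
\end{equation}

We may take $f$ real. The function $u_i=\X_{\gamma_i}f$ is smooth and supported in $\Sigma_i$. Substitute $y_0=-f$ and $y_i=D_{\gamma_i^\perp}u_i$. Then $g_i=\nabla u_i$, $G=|\nabla\Sc f|^2$ and $J_{ij}\,dx=d(u_i\,du_j)$. The form $u_i\,du_j$ has compact support in $D_2$, so $\int_{D_2}J_{ij}\,dx=0$. Integrating \eqref{eq:sos} over $D_2$ proves the inequality.

For sharpness, take $f=Q(\partial)(\varphi e^{\ii\lambda\ip{x}{\psi}})$ with $0\ne\varphi\in C_c^\infty(D_1)$ and $Q(\psi)\ne0$. By \eqref{eq:dual}, the ratio $\|\nabla\Sc f\|_{L^2(D_2)}/\|f\|_{L^2}$ tends to $|w(\psi)|$ as $\lambda\to\infty$. \done

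\subsection{Optimal Stars with Arbitrary Weights}

\begin{theorem}\label{th:opt}
Let $m=2k+1\ge3$, and let $c_1,\dots,c_m$ be any non-zero weights. Then
\[
\max_{\gamma_1,\dots,\gamma_m}\kappa(\Sc)=|c_1|+\dots+|c_m| .
\]
For each cyclic order of the vectors $\operatorname{sign}(c_i)\gamma_i$ on the circle, there is exactly one maximizing star up to rotation.
\end{theorem}

As noted in \cite{AL}, one may replace any pair $(\gamma_i,c_i)$ by $(-\gamma_i,-c_i)$. This leaves $w$ unchanged, so we assume that all $c_i>0$. Put
\[
C=\sum_ic_i,\qquad \tau_i=\sum_{j}c_j\tan\frac{\alpha_j-\alpha_i}{2}.
\]
By antisymmetry, $\sum_ic_i\tau_i=0$.

\begin{lemma}\label{lem:bal}
We have $\kappa(\Sc)\le C$, with equality if and only if $\tau_1=\dots=\tau_m=0$.
\end{lemma}

\pf Write $w(\theta)=\sum_ic_i\sec(\theta-\alpha_i)$, and put $Y=\sum_ic_it_i$ and $U=\sum_ic_i\tau_it_i$. In the identity
\[
\sec a\sec b=1+\tan a\tan b+\tan\frac{a-b}{2}\,(\tan a-\tan b)
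\]
take $a=\theta-\alpha_i$ and $b=\theta-\alpha_j$. Multiplying by $c_ic_j$ and summing gives
\begin{equation}\label{eq:w2}
w^2=C^2+Y^2+2U .
\end{equation}
The function $Y$ increases from $-\infty$ to $+\infty$ between consecutive poles. So it has $m$ real zeros $\theta_1,\dots,\theta_m$ modulo $\pi$, with $Y'(\theta_l)>0$. It has no other complex zeros, being a rational function of degree $m$ in $e^{2\ii\theta}$.

As $\operatorname{Im}\theta\to\pm\infty$, we have $Y\to\pm\ii C$ and $U\to\pm\ii\sum c_i\tau_i=0$. The quotient $U/Y$ is $\pi$-periodic and is regular at the poles of $Y$. The residue theorem on a period strip gives
\[
\sum_{l=1}^m\frac{U(\theta_l)}{Y'(\theta_l)}=0 .
\]
Hence $U(\theta_l)\le0$ for some $l$, and \eqref{eq:w2} gives $|w(\theta_l)|\le C$.

If $\kappa=C$, then \eqref{eq:w2} gives $U(\theta_l)\ge0$ for all $l$, so all these values vanish. Then $U/Y$ is entire and bounded, and tends to zero as $\operatorname{Im}\theta\to\pm\infty$. Thus $U\equiv0$, and every $\tau_i$ is zero. Conversely, if all $\tau_i=0$, then $w^2=C^2+Y^2\ge C^2$. \done

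We solve the equations $\tau_i=0$ by maximizing a logarithmic energy, as in Stieltjes' treatment of the zeros of Jacobi polynomials \cite[Section 6.7]{Sze}.

\medskip
\pf[ of Theorem \ref{th:opt}] Index the rays counterclockwise in the prescribed order. Fix the rotation by $\alpha_1=0$, and set $\alpha_{i+m}=\alpha_i+2\pi$. Let $\Delta$ be the set of $(\alpha_2,\dots,\alpha_m)$ such that
\[
\alpha_{i+k}<\alpha_i+\pi<\alpha_{i+k+1}\qquad\text{for all }i\in\mathbb Z .
\]
These inequalities force the $\alpha_i$ to increase strictly, and they exclude opposite rays. The set $\Delta$ is open, convex and bounded, and it contains the regular star $\alpha_i=2\pi(i-1)/m$. On $\Delta$ consider
\[
\Phi=\sum_{1\le i<j\le m}c_ic_j\log\Big|\cos\frac{\alpha_j-\alpha_i}{2}\Big| .
\]
Each term is non-positive and concave, and the terms with $i=1$ make $\Phi$ strictly concave. At every boundary point of $\Delta$ two rays are opposite, so $\Phi\to-\infty$ at the boundary. Therefore $\Phi$ has exactly one critical point in $\Delta$.

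We have $\partial\Phi/\partial\alpha_i=c_i\tau_i/2$ for $i\ge2$, and $\sum c_i\tau_i=0$. So the critical point is the unique solution in $\Delta$ of $\tau_1=\dots=\tau_m=0$. By Lemma \ref{lem:bal}, the maximum of $\kappa$ is $C$, and it is attained exactly once in $\Delta$.

It remains to show that every star with the prescribed order and $\kappa>0$ lies in $\Delta$. The function $w(\theta)$ has residue $-c_i$ at $\alpha_i+\pi/2$ and residue $c_i$ at $\alpha_i+3\pi/2$. It would vanish between two consecutive poles with residues of the same sign. Hence the points of $\{\gamma_j\}$ and of $\{-\gamma_j\}$ alternate around the circle. The open counterclockwise arc from $\gamma_i$ to $-\gamma_i$ contains $2k$ of these points, and so exactly $k$ of the $\gamma_j$. This is the condition defining $\Delta$. \done

\begin{corollary}
Conjecture 1 of \cite{AL} is true: any odd number of non-zero weights admits ray directions with no singular direction of Type 2. For $c_1=\dots=c_m=1$ with $m$ odd, the regular star is the only maximizer of $\kappa$, up to rotation and relabeling.
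\end{corollary}

The second statement holds because the regular star has $\tau_i=0$ by symmetry.

\section{Zeros of $e_r(y_1,\dots,y_m)$ for Even $r$}\label{sec:zeros}

Let $2\le r\le m$. Conflitti \cite{Con} proposed the following.

\begin{conjecture}
For even $r$, every linear subspace of $\R^m$ on which $e_r$ vanishes has dimension less than $r$.
\end{conjecture}

The case $r=m-1$ is \cite[Theorem 7]{AL}, and in that case the theorem below also follows from \cite{Chi}. Dimension bounds that grow with $m$ appear in work of Shpilka \cite{Shp}.

\begin{theorem}\label{th:zeros}
Let $r$ be even, and let $e_r$ vanish on a linear subspace $V\subset\R^m$. Then either $V$ lies in a coordinate subspace of dimension $r-1$, or $\dim V\le r/2$. In particular, the conjecture is true. For every $m>r$, the bound $r/2$ cannot be lowered.
\end{theorem}

We need a classical property of polynomials with only real roots.

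\begin{lemma}\label{lem:rolle}
If $j\ge1$ and a real vector $y$ satisfies $e_j(y)=e_{j+1}(y)=0$, then $y$ has at most $j-1$ non-zero coordinates.
\end{lemma}

\pf Let $y_1,\dots,y_p$ be the non-zero coordinates, and suppose that $p\ge j$. Since $e_p(y)\neq0$, we have $p>j+1$. The derivative of order $p-j-1$ of $h(t)=\prod_{i\le p}(t+y_i)$ has a multiple root at $0$. By Rolle's theorem, the derivative of a real-rooted polynomial is real-rooted, and its multiple roots are multiple roots of the polynomial itself. Thus $h(0)=0$, which is false. \done

\pf[ of Theorem \ref{th:zeros}] Assume that $\dim V\ge2$ and that $V$ lies in no coordinate subspace of dimension $r-1$. For a set $F$ of at most $r-2$ indices, let $V_F$ be the space of vectors in $V$ supported in $F$. Each $V_F$ is a proper subspace of $V$.

Suppose that all the $V_F$ have codimension at least $2$ in $V$. Then a generic two-dimensional subspace of $V$ meets each of them only at the origin. The function $e_{r-1}$ is odd, so it has a zero $y$ on the unit circle of that subspace. Since also $e_r(y)=0$, Lemma \ref{lem:rolle} places $y$ in some $V_F$, a contradiction.

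Thus some $H=V_F$ is a hyperplane of $V$. Shrink $F$ so that no coordinate $y_i$, $i\in F$, vanishes identically on $H$. Then $s=|F|$ satisfies $1\le s\le r-2$, and we regard $H$ as a subspace of $\R^F$. Take $x\in V\setminus H$, and split it into its part $x'$ on $F$ and its part $x''$ off $F$. For all $y\in H$ and $t\in\R$,
\[
0=e_r(x+ty)=\sum_{j=0}^se_j(x'+ty)\,e_{r-j}(x'').
\]
The coefficient of $t^s$ is $e_s(y)e_{r-s}(x'')$, and $e_s(y)=\prod_{i\in F}y_i$ is not identically zero on $H$. Hence $e_{r-s}(x'')=0$, and the term $j=s$ drops out. The coefficient of $t^{s-1}$ now gives
\[
e_{s-1}(y)\,e_{r-s+1}(x'')=0\qquad\text{for all }y\in H.
\]
If $e_{r-s+1}(x'')=0$, then $x''$ has at most $r-s-1$ non-zero coordinates by Lemma \ref{lem:rolle}. In that case $V=H+\R x$ lies in a coordinate subspace of dimension $r-1$, which we excluded.

So $e_{s-1}$ vanishes on $H$. Equivalently, $\sum_{i\in F}1/y_i=0$ as a rational function on $H$. We now use the cancellation of poles, as in \cite{AL,Chi}. Each linear form $y_i|_H$ must be proportional to another one, since otherwise its pole would survive in the sum. These $s$ forms thus fall into at most $s/2$ proportionality classes, and they span the dual of $H$. Consequently
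\[
\dim V=1+\dim H\le1+s/2\le r/2 .
\]

For sharpness, let $p=r/2-1$ and consider the vectors
\[
(t_1,-t_1,\dots,t_p,-t_p,\,2t,2t,-t,\,0,\dots,0).
\]
They form a subspace of dimension $r/2$. A generic one has $r+1$ non-zero coordinates whose reciprocals add up to zero, so $e_r$ vanishes on the subspace. \done

\section{Optimal Stars in Imaging}\label{sec:img}

The unknown scattering coefficient is eliminated from single-scattering data by using weights with $\sum c_i=0$; see \cite{ZSM,AL}. Theorem \ref{th:opt} covers these weights. It reduces the choice of directions to the maximization of the strictly concave function $\Phi$.

For three rays the answer is explicit. Let $A_i$ be the angle at the $i$-th vertex of the triangle with vertices $\operatorname{sign}(c_i)\gamma_i$. The condition defining $\Delta$ says that this triangle is acute. The equations $\tau_i=0$ say that $\tan A_i$ is proportional to $|c_i|$. In a triangle $\sum\tan A_i=\prod\tan A_i$, and so
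\[
\tan A_i=|c_i|\sqrt{\frac{|c_1|+|c_2|+|c_3|}{|c_1c_2c_3|}} .
\]
For the weights $(1,1,-2)$ considered in \cite{ZSM}, an optimal star is
\[
\gamma_{1},\gamma_2=\Big(\frac13,\pm\frac{2\sqrt2}{3}\Big),\qquad\gamma_3=(1,0).
\]
It satisfies $\|f\|_{L^2}\le\frac14\|\nabla\Sc f\|_{L^2(D_2)}$.

\section{Additional Remarks}\label{sec:rem}

\begin{enumerate}
\item The hypothesis of Theorem \ref{th:main} is necessary. A symmetric star has $P\equiv0$, and by \eqref{eq:dual} it annihilates $Q(\partial)u$ for every compactly supported $u$.

\item A singular direction of Type 2 that comes from a common factor of $P$ and $Q$ need not cost anything. The planar transform $\X_\gamma+2\X_{-\gamma}$ has such a direction, yet it loses only one derivative by Theorem \ref{th:loss}.

\item For non-coplanar stars with the exceptional weights left out of Theorem \ref{th:loss}(c), the admissible losses are still characterized by $W\gtrsim\Lambda^{-\ell}$. We do not have a closed formula for the smallest one.
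\end{enumerate}

\end{document}
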